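\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Nat}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\angl}[1]{\langle #1\rangle}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\diff}{\mathsf{diff}}
\newcommand{\lubdiff}{\mathsf{lubdiff}}
\newcommand{\lub}{\mathsf{lub}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\maxrhs}{\mathsf{maxrhs}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\calls}{\mathsf{calls}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\run}[1]{\xrightarrow{#1}}

\begin{document}

\title{Look-Ahead Removal for Arbitrary Deterministic\\ Top-Down Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

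\begin{abstract}
Regular look-ahead adds power to deterministic top-down tree transducers, but a
particular transducer may not need it. We prove that it is decidable whether a
given deterministic top-down tree transducer with regular look-ahead is equivalent
to one without look-ahead, and that such a transducer can be constructed when it
exists. No restriction is placed on copying or erasing, the transducers may be
partial, and equivalence may be taken relative to a regular tree language.
Consequently, the number of look-ahead states of a transducer can be minimized.
For every total transducer we compute an exponential difference bound in the sense
of Engelfriet, Maneth, and Seidl, and we remove the look-ahead, if possible, in
double exponential time. An example shows that exponential difference bounds and
a double exponential number of states are unavoidable.
\end{abstract}

\section{Introduction}

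A top-down tree transducer~\cite{Rou70,Tha70} rewrites an input tree from the root
towards the leaves, and chooses each rule from its state and the current input
symbol. With \emph{regular look-ahead}~\cite{Eng77}, the choice may also depend on
the states that a bottom-up tree automaton reaches on the subtrees still to be
read. We consider deterministic transducers, called \emph{dtlas} if they have
look-ahead and \emph{dtops} if they do not. As an example, take monadic input trees
that end in one of two leaf symbols. A dtla can write the leaf symbol into the label
of every node. A dtop cannot, because it would have to withhold all output until it
reaches the leaf. If instead the leaf symbol is to be attached to every node as an
extra child, then a dtop suffices: at each node it sends a copy of itself down to
fetch that symbol. Can one decide, for a given dtla, whether its look-ahead is needed?

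Engelfriet, Maneth, and Seidl~\cite{EMS16} showed that one can if the dtla is total,
ultralinear, and bounded erasing. The last two conditions forbid cycles that copy
and cycles that produce no output. They left open the case of arbitrary total dtlas,
the case of partial dtlas, the case where the input is restricted to a regular tree
language, and the minimization of the number of look-ahead states. In this paper we
solve these four problems.

The method of~\cite{EMS16} compares the outputs of a total dtla $M$ on one input
context, for two look-ahead states at its hole. The subtrees that remain after
deleting the common prefix of these outputs are the \emph{difference trees} of $M$.
A \emph{difference bound} is a number that bounds their height, provided that they
are finite in number. Look-ahead removal is decidable for total dtlas once such a
number is known. Our first main result (Theorem~\ref{th:diffbound}) is that a
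difference bound $2^{\poly(|M|)}$ can be computed for every total dtla $M$.
Our second main result (Theorem~\ref{th:main}) is that it is decidable, for an
arbitrary dtla $M$ and a regular tree language $D$, whether some dtop realizes the
same partial function on $D$ as $M$. Our third main result (Theorem~\ref{th:size})
is that for total dtlas the decision and the construction take double exponential
time, and that the dtop may need double exponentially many states.

The main difficulty is that the usual pumping argument fails. Suppose that two
computations follow the same input path and the same output path, and that they
return to the same pair of states while one of them increases its lead. If this
cycle is repeated, they may move into different output branches, and no large
difference need arise. Indeed, the lead can be doubled many times and still be
bounded (Example~\ref{ex:lower}).

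The idea of our proof is as follows. We view a computation as a run of an automaton
with two tapes, one for the input path and one for the output path, and we identify
behaviours that stay at a bounded distance from each other. A unification argument
shows that a computation with a large lead has only polynomially many behaviours
under further input. This provides a short cycle that can serve as a clock, by which
output words are given a duration. If a common cycle of the two computations changed
the duration of the lead substantially, then interleaving it with longer and longer
stretches of the clock would make the distance unbounded. So a cycle multiplies the
length of the lead by at most a polynomial factor.

The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:dtla}
fix the terminology for trees and transducers. Section~\ref{sec:lag} proves the
bound for two-tape automata and can be read on its own. Section~\ref{sec:diff}
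transfers that bound to dtlas and proves the first main result.
In Section~\ref{sec:removal} we compute a finite set of functions from which the
states of a dtop can be drawn, and we decide whether they can also reject the inputs
outside the domain. This gives the second main result and the minimization of
look-ahead. Section~\ref{sec:size} contains the third main result.

\subsubsection*{Related Work.}
For strings, the problem was solved by Choffrut~\cite{Cho77}. Our necessary
condition in Lemma~\ref{lm:necessary} is a tree version of his condition of bounded
variation. Besides the class mentioned above, \cite{EMS16} treats total dtlas that
are output-monadic, or initialized and depth-uniform. For ultralinear and bounded
erasing dtlas it gives a triple exponential algorithm and an exponential lower
bound on the size of the dtop. We take from that paper the notions of difference
bound and branch, and the idea of following two computations along one input path.

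Maneth and Seidl~\cite{MS20} decide look-ahead removal for possibly partial
transducers that are linear or uniform-copying, where the resulting transducer must
belong to the same class. (Uniform-copying means that all copies of a subtree are
processed in the same state.) The idea of spending constant parts of the output on
checking the domain, used in Section~\ref{sec:safe}, comes from their work.
Maneth, Seidl, and Vu~\cite{MSV23} decide whether a dtla is equivalent to a linear
dtop, or to a tree homomorphism. Maneth and Vu~\cite{MV23} treat attributed
transducers with monadic output. Each of these results restricts the given
transducer or the one that is sought. To our knowledge, the unrestricted problem has
remained open even for total dtlas.

Several of our tools are known. Lemma~\ref{lm:few} uses unification over infinite
trees~\cite{Hue76,Cou83}, with a chain argument of the kind used for Herbrand
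equalities in~\cite{MRS05}. The prime factors of Section~\ref{sec:prime} are a
variant of the earliest normal form of~\cite{EMS09}. The use of Dickson's lemma in
Section~\ref{sec:safe} is familiar from monotonic games, see, e.g.,~\cite{ABO03}.

\section{Preliminaries}\label{sec:prelim}

We mostly use the notation of~\cite{EMS16}. Let $[k]=\{1,\dots,k\}$. The least upper
bound of $S\subseteq\Nat$ in $\Nat\cup\{\infty\}$ is $\lub\,S$, with
$\lub\,\emptyset=0$. The sets of finite and infinite words over $A$ are $A^*$ and
$A^\omega$, and $\eps$ is the empty word.

The set of finite trees over a ranked alphabet $\Sigma$ is $\T_\Sigma$. In
$\T_\Sigma(Z)$ the elements of $Z$ are allowed as additional leaves. Every ranked
alphabet is assumed to contain a symbol of rank zero. A \emph{pattern} is a tree in
$\T_\Sigma(\{\bot\})$, and $t[t_1,\dots,t_r]$ results from the pattern $t$ by
replacing its occurrences of $\bot$ from left to right. A \emph{context} is a pattern
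with exactly one occurrence of $\bot$, its \emph{hole}.

Let $\Sigma_\B$ consist of all pairs $(a,j)$ where $a\in\Sigma$ has rank $k$ and
$j\in[k]$. The set $B(t)\subseteq\Sigma_\B^*$ of \emph{branches} of a tree is given by
\[
B(a(t_1,\dots,t_k))=\{\eps\}\cup\{(a,j)v\mid j\in[k],\ v\in B(t_j)\}.
\]
A branch names a node together with the labels of its proper ancestors; it need not
end at a leaf. We write $t/v$ for the subtree at that node. The height $\hgt(t)$ is
the maximal length of a branch of $t$.

Let $\Delta$ be a ranked alphabet that contains, without loss of generality, a symbol
of positive rank. For $t,t'\in\T_\Delta(Z)$ and $y\in\Delta_\B^\omega$, let
$\dep(t,y)$ be the length of the longest prefix of $y$ in $B(t)$, and let
\[
\dist(t,t')=\max_y|\dep(t,y)-\dep(t',y)|.
\]
Clearly, $\dist$ satisfies the triangle inequality. If leaves of $t$ are replaced by
trees of height at most $h$, then $\dep(t,y)$ increases by a number between $0$
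and $h$. A \emph{difference node} of $t$ and $t'$ is a branch $v\in B(t)\cap B(t')$
such that $t/v$ and $t'/v$ have different root labels. These two subtrees are then
\emph{difference trees} of $t$ and $t'$.

\begin{lemma}\label{lm:dist}
$\dist(t,t')$ is the least upper bound of the heights of the difference trees of
$t$ and $t'$.
\end{lemma}
\begin{proof}
If $\dep(t,y)>\dep(t',y)$, then the prefix $v$ of $y$ of length $\dep(t',y)$ is a
difference node, and $\dep(t,y)-\dep(t',y)\le\hgt(t/v)$. Conversely, let $v$ be a
difference node with $\hgt(t/v)>0$. If $y$ starts with $v$ followed by a longest
branch of $t/v$, then $\dep(t,y)-\dep(t',y)=\hgt(t/v)$. The same holds with $t$ and
$t'$ exchanged.
\qed
\end{proof}

\section{Deterministic Top-Down Tree Transducers}\label{sec:dtla}

A \emph{dtla} is a tuple $M=(Q,\Sigma,\Delta,R,A,P,\delta)$. Here $Q$ and $P$ are
finite sets of states and look-ahead states, $\Sigma$ and $\Delta$ are the ranked
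input and output alphabets, and $(P,\delta)$ is a total deterministic bottom-up tree
automaton over $\Sigma$. The state that it reaches on $s$ is $\delta(s)$. For
$S\subseteq P$ we put $L_S=\{s\in\T_\Sigma\mid\delta(s)\in S\}$, and $L_p=L_{\{p\}}$.
For each $p\in P$ there is an \emph{axiom} $A(p)\in\T_\Delta(Q(\{x_0\}))$. For each
$q\in Q$, each $a\in\Sigma$ of rank $k$, and each $\bar p\in P^k$, the set $R$ has at
most one \emph{rule}, with right-hand side $\rhs(q,a,\bar p)\in\T_\Delta(Q(X_k))$,
where $X_k=\{x_1,\dots,x_k\}$. The subtrees $q(x_i)$ are \emph{calls}. The partial
functions $q_M$ and $M$ are defined, for $s=a(s_1,\dots,s_k)$, by
\begin{align*}
q_M(s)&=\rhs(q,a,\delta(s_1),\dots,\delta(s_k))[q'(x_i)\leftarrow q'_M(s_i)],\\
M(s)&=A(\delta(s))[q'(x_0)\leftarrow q'_M(s)],
\end{align*}
where all calls are replaced. The value is undefined if the rule is missing or if
one of the calls that occur has an undefined value.

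The dtla $M$ is \emph{total} if $M(s)$ is defined for all $s\in\T_\Sigma$, and
\emph{complete} if no rule is missing. It is a \emph{dtop} if $|P|=1$; for a dtop $N$
we write $A_N$ and $\rhs_N(q,a)$. Two dtlas are \emph{equivalent on}
$D\subseteq\T_\Sigma$ if for every $s\in D$ both are undefined or both yield the same
tree. They are \emph{equivalent} if this holds for $D=\T_\Sigma$. The maximal height
of an axiom or right-hand side is $\maxrhs(M)$. The size $|M|$ is the length of a
description of $M$, including the table of $\delta$. We use the following known facts.

\begin{proposition}\label{pr:known}
(1) The domain of a dtla is effectively regular, and dtla translations are effectively
closed under composition~\cite{Eng77}.
(2) Equivalence of dtlas is decidable \cite{Esi81}, \cite[Corollary~19]{EMS09}.
\end{proposition}

Since look-ahead can restrict a dtla to a regular tree language, equivalence on such
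a language is decidable too.

\medskip\noindent
{\bf Convention.} We assume $L_p\ne\emptyset$ for all $p\in P$, and we fix trees
$s_p\in L_p$ of height less than $|P|$. We put $\chi=|P|\cdot\maxrhs(M)$. Thus
$\hgt(q_M(s_p))\le\chi$ whenever $q_M(s_p)$ is defined.

\medskip
As in~\cite{EMS16}, we extend $M$ to input trees in $\T_\Sigma(P)$ by putting
$\delta(p)=p$ and $q_M(p)=\angl{q,p}$, a new symbol of rank zero. If a leaf $p$ of the
input is replaced by a tree $s$ with $\delta(s)=p$, then the output changes only in
that each leaf $\angl{q,p}$ produced there is replaced by $q_M(s)$. To \emph{fill} a
leaf $p$ is to replace it by $s_p$. So, for complete $M$,
\begin{equation}\label{eq:fill}
\dist(M(s),M(s'))\le\chi\quad\text{if $s'$ results from $s$ by filling some leaves.}
\end{equation}

For total $M$, the set $\diff(M)$ consists of the difference trees of $M(C[p])$ and
$M(C[p'])$, for all contexts $C$ over $\Sigma$ and all $p,p'\in P$. By
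Lemma~\ref{lm:dist}, the least upper bound of their heights is
\[
\lubdiff(M)=\lub\{\dist(M(C[p]),M(C[p']))\mid C\text{ a context},\ p,p'\in P\}.
\]
A number $h$ is a \emph{difference bound} for $M$ if $\lubdiff(M)$ is infinite or at
most $h$. A total dtla can be made complete by adding rules with a constant
right-hand side. These rules are never applied, so $\diff(M)$ does not change.

\section{Two-Tape Automata and Their Lag}\label{sec:lag}

A \emph{two-tape automaton} has nonempty finite alphabets $U$ and $V$, a set $K$ of
$n\ge2$ states, and two start states $k_1,k_2$. The set $K$ is partitioned into
\emph{$U$-states} and \emph{$V$-states}. A $U$-state $k$ has exactly one transition
for every $a\in U$, leading to a state $k.a$, and likewise for $V$-states and letters
of $V$. We require that no cycle consists of $V$-transitions only. Hence a path has
fewer than $n$ consecutive $V$-transitions.

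We write $k\run{u/v}k'$ if there is a path from $k$ to $k'$ whose $U$-letters spell $u$
and whose $V$-letters spell $v$. For $k\in K$, $u\in U^*$, and $y\in V^\omega$, there
are a unique prefix $v$ of $y$ and a unique $U$-state $q$ with $k\run{u/v}q$. We put
$\ell_k(u,y)=|v|$. Then $\ell_k(\eps,y)<n$, with $\ell_k(\eps,y)=0$ for a $U$-state $k$,
and $0\le\ell_k(ua,y)-\ell_k(u,y)<n$ for $a\in U$. Moreover,
\begin{equation}\label{eq:path}
k\run{u/v}k'\quad\text{implies}\quad\ell_k(uu',vy)=|v|+\ell_{k'}(u',y).
\end{equation}
The \emph{lag} of the automaton is
\[
\lambda=\lub\{\,|\ell_{k_1}(u,y)-\ell_{k_2}(u,y)|\ \mid\ u\in U^*,\ y\in V^\omega\}.
\]
Our aim is to bound a finite lag in terms of $n$.

A \emph{gap} is a triple $(r,w,q)$, with $U$-states $r,q$ and $w\in V^*$, such that
$k_i\run{u/v}r$ and $k_{3-i}\run{u/vw}q$ for some $u$, $v$, and $i\in[2]$. Thus $w$ is
the lead of one run over the other, and $\lambda$ is the least upper bound of the
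lengths $|w|$ of gaps. A \emph{step} from the gap $(r,w,q)$ to $(r',w',q')$ consists of
paths $r\run{a/v'}r'$ and $q\run{a/v}q'$ that end in $U$-states, with $a\in U$ and
$wv=v'w'$. Then $(r',w',q')$ is also a gap.

\medskip\noindent
{\bf Convention.} In Sections~\ref{sec:classes} and~\ref{sec:cycles} we assume that
$\lambda$ is finite.

\subsection{Classes of Behaviours}\label{sec:classes}

Two functions from $U^*\times V^\omega$ to $\mathbb Z$ belong to the same \emph{class}
if their difference is bounded. Let $\sem{k}$ be the class of $\ell_k$. The monoid
$U^*\times V^*$ acts on such functions from the right: $(u,v)$ sends $\phi$ to the
function $(u',y)\mapsto\phi(uu',vy)$. This induces an action on classes $z$, written
$z(u,v)$. We abbreviate $z(u,\eps)$ by $zu$ and $z(\eps,v)$ by $zv$. Note that words over
$U$ commute with words over $V$ in this action. By~(\ref{eq:path}), $k\run{u/v}k'$
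implies $\sem{k}(u,v)=\sem{k'}$. Also by~(\ref{eq:path}), every gap $(r,w,q)$ satisfies
\begin{equation}\label{eq:gap}
\bigl|\ell_r(u,wy)-|w|-\ell_q(u,y)\bigr|\le\lambda\ \text{ for all $u,y$,}
\qquad\text{and so}\quad\sem{r}w=\sem{q}.
\end{equation}
We first show that few classes occur between the two runs, however large $\lambda$ is.

\begin{lemma}\label{lm:few}
There is a set $Z$ of at most $n^3$ classes such that $\sem{r}w'\in Z$ for every gap
$(r,w,q)$ and every prefix $w'$ of $w$.
\end{lemma}
\begin{proof}
We consider finite terms over one symbol $f$, whose arguments are indexed by $V$, with
the $U$-states as variables. Put $\hat k=k$ for a $U$-state $k$, and
$\hat k=f((\widehat{k.b})_{b\in V})$ for a $V$-state $k$. For $a\in U$ let $\theta_a$ be
the substitution $q\mapsto\widehat{q.a}$. Substitutions are written on the right, and
$\theta_{a_1\cdots a_l}=\theta_{a_1}\cdots\theta_{a_l}$. Then $\hat k\theta_u$ has the
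variable $q$ at position $v\in V^*$ if and only if $k\run{u/v}q$. Let $e_u$ be the
equation $\hat k_1\theta_u=\hat k_2\theta_u$. A \emph{solution} of a set of equations
assigns a finite or infinite tree over $f$ and a constant $\bot$ to every variable, such
that all equations become true.

\emph{Solutions.} Let $E$ be a finite set of equations, and let $\mathcal S_E$ consist of
all variables and all subterms of $E$. Call an equivalence on $\mathcal S_E$
\emph{closed} if it relates the two sides of every equation of $E$ and if, whenever it
relates two terms with root $f$, it also relates their corresponding arguments. The
equivalence classes of the least closed equivalence are called \emph{blocks}. A block is
\emph{free} if it contains variables only. Every other block has a well-defined
$b$-successor block for each $b\in V$. This defines the \emph{block graph} of $E$.

Every assignment of trees to the free blocks extends to exactly one solution of $E$. For
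existence, unfold the block graph and put the given trees at the free blocks. By
induction on $t\in\mathcal S_E$, the value of $t$ is then the unfolding from its block.
For uniqueness, note that having the same value under a solution is a closed
equivalence. So a solution is constant on blocks, and its values are determined, level by
level, by the graph and the values on the free blocks.

If $E\subseteq E'$, then every free block of $E'$ is a union of free blocks of $E$. If the
two numbers of free blocks are equal, then the free blocks coincide, and by the previous
paragraph $E$ and $E'$ have the same solutions. Hence adding an equation that excludes
some solution decreases the number of free blocks, which is at most $n$.

\emph{A small equivalent system.} For $J\subseteq U^*$ let $E_J=\{e_u\mid u\in J\}$. Start
with $J=\{\eps\}$. As long as there are $u\in J$ and $a\in U$ such that some solution of
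$E_J$ violates $e_{ua}$, add $ua$ to $J$. This stops after at most $n$ additions; let
$E=E_J$ be the result. If $\sigma$ solves $E$, then it solves $e_{ua}$ for all $u\in J$
and $a\in U$, which means that $\theta_a\sigma$ solves $E$. By induction, $\theta_u\sigma$
solves $E$, and in particular $e_\eps$, for every $u\in U^*$. So every solution of $E$
solves all equations $e_u$.

Every element of $\mathcal S_E$ has the form $\hat k\theta_{u}$, where $k\in K$ and $u$ is
a suffix of a word in $J$. The $j$th word added to $J$ has length at most $j$. So there
are at most $1+n(n+1)/2\le n^2$ such suffixes, and $|\mathcal S_E|\le n^3$.

\emph{Classes.} For a term $t$, let $\sem{t}$ be the class of the function that maps
$(u,y)$ to the depth of the leaf of $t\theta_u$ whose position is a prefix of $y$. Then
$\sem{\hat k\theta_u}=\sem{k}u$, and $\sem{t}b=\sem{t_b}$ if $t=f((t_b)_{b\in V})$. Since
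$\sem{k_1}=\sem{k_2}$, having the same class is a closed equivalence. Thus every block has
a class, and the $b$-successor of a block of class $z$ has class $zb$. Let $Z$ be the set
of classes of blocks.

Let $\sigma$ be the solution of $E$ that is $\bot$ on all free blocks, and let $(r,w,q)$ be
a gap, with $u,v,i$ as in the definition. Since $\sigma$ solves $e_u$, the tree $r\sigma$
is the subtree of $\hat k_{3-i}\theta_u\sigma$ at position $v$, and so it has the position
$w$. Hence $w$ labels a path in the block graph that starts at the block of $r$. The
classes along this path are the classes $\sem{r}w'$ in question.
\qed
\end{proof}

\begin{lemma}\label{lm:period}
Let $(r,w,q)$ be a gap with $|w|\ge n^4$, and let $z=\sem{q}$. If $z(u,v)=z$, then
$zu^e=z$ for some $e\in[n^3]$.
\end{lemma}
\begin{proof}
Let $u'\in U^*$ with $|u'|\le n^3$. The run from $r$ on $u'$ reads at most $n^4$ letters
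of $V$. So $r\run{u'/w_1}r'$ for a $U$-state $r'$ and a factorization $w=w_1w_2$. Choose
any path $q\run{u'/w_3}q'$ to a $U$-state. Then $(r',w_2w_3,q')$ is a gap, and by
(\ref{eq:gap}) and Lemma~\ref{lm:few},
\[
zu'=\sem{r}(u',w)=\sem{r'}w_2\in Z.
\]
Hence the increasing nonempty sets $\{zu'\mid|u'|\le j\}$, for $0\le j\le n^3$, have at
most $n^3$ elements. Two consecutive ones are therefore equal, and then they equal $zU^*$.
So $|zU^*|\le n^3$, and $zu^i=zu^{i+e}$ for some $i\ge0$ and $e\in[n^3]$. Applying $v^i$
to both sides gives $z=zu^e$.
\qed
\end{proof}

\subsection{Cycles}\label{sec:cycles}

The next lemma is the central step. Both runs go through a cycle on the same input $u$.
The run that is behind reads the old lead $w$ and then a word $v$. The run that is ahead
reads $v$ and then the new lead $w'$.

\begin{lemma}\label{lm:cycle}
Let $(r,w,q)$ be a gap with $|w|\ge n^4$. If $r\run{u/wv}r$ and $q\run{u/vw'}q$, then
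$|w'|\le9n^{12}|w|$.
\end{lemma}
\begin{proof}
We may assume $w'\ne\eps$. Write $\ell=\ell_q$, $z=\sem{q}$, $\beta_1=vw'$, and
$\beta_2=vw$. Then $z(u,\beta_1)=z$, and $z(u,\beta_2)=\sem{r}(u,wvw)=\sem{r}w=z$.
By Lemma~\ref{lm:period} there is $e\ge1$ with $zu^e=z$. For $i\in[2]$ and $j\ge0$ we get
$z\beta_i^j=zu^{ej}\beta_i^j=zu^{(e-1)j}$. Hence
\begin{equation}\label{eq:same}
z\beta_1^j=z\beta_2^j\ \text{ for all $j$,\quad and this class is $z$ if $e$ divides $j$.}
\end{equation}

\emph{The clock.} The state $q$ lies on a cycle that contains a $V$-transition, and hence on
such a cycle of length at most $2n$. Applying Lemma~\ref{lm:period} to that cycle and
taking the corresponding power, we obtain words $u_0,v_0$ with
\[
q\run{u_0/v_0}q,\qquad zu_0=z,\qquad v_0\ne\eps,\qquad 1\le|u_0|\le2n^4.
\]
In particular, $\ell(u_0^i,v_0^\omega)=i|v_0|$ for all $i$.

Fix the content of the $U$-tape to be $u_0^\omega$. A \emph{configuration} is a state
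together with a position on that tape modulo $|u_0|$. There are $m=n|u_0|\le2n^5$
configurations. Start the automaton in configuration $c$ with $\gamma\in V^*$ on its
$V$-tape. Let $T_c(\gamma)$ be the number of $U$-letters that it reads until it has read
$\gamma$, and let $c\gamma$ be its configuration at that moment. If it never finishes
$\gamma$, then $T_c(\gamma)=\infty$. For finite values we have
$T_c(\gamma\gamma')=T_c(\gamma)+T_{c\gamma}(\gamma')$ and
\begin{equation}\label{eq:time}
|\gamma|/n-1\ \le\ T_c(\gamma)\ \le\ m|\gamma|.
\end{equation}
The lower bound holds because there are fewer than $n$ consecutive $V$-transitions. The
upper bound holds because $m$ consecutive $U$-transitions repeat a configuration, after
which no $V$-letter is ever read.

Let $c_0=(q,0)$ and $T=T_{c_0}$. If $z\gamma=z$, then $\ell(u_0^i,\gamma v_0^\omega)-i|v_0|$
is bounded in $i$, and so $T(\gamma)$ is finite. By~(\ref{eq:same}), $T$ is therefore finite
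on all prefixes of $\beta_1^\omega$ and $\beta_2^\omega$.

\smallskip\noindent
{\bf Claim 1.} The numbers $T(\beta_1^j)-T(\beta_2^j)$, where $j$ ranges over the multiples
of $e$, are bounded from above.

\smallskip\noindent
Proof. Define the \emph{defect} of a pair $(\alpha,\gamma)\in U^*\times V^*$ by
\[
\kappa(\alpha,\gamma)=\lub\bigl\{\,\bigl|\ell(\alpha u',\gamma y)-|\gamma|-\ell(u',y)\bigr|
\ \bigm|\ u'\in U^*,\ y\in V^\omega\bigr\}.
\]
The defect of a product of pairs is at most the sum of their defects. By~(\ref{eq:path}),
$\kappa(u_0,v_0)=0$ and $\kappa(u^j,\beta_1^j)=0$. Since $w\beta_2^j=(wv)^jw$, the cycle at
$r$ gives
\[
\ell_r(u^ju',w\beta_2^jy)=|\beta_2^j|+\ell_r(u',wy).
\]
Applying~(\ref{eq:gap}) on both sides, we find $\kappa(u^j,\beta_2^j)\le2\lambda$ for all $j$.

Next, let $z\gamma=z$ and $d=\lceil T(\gamma)/|u_0|\rceil$. There is a path
$q\run{u_1/\gamma}k$ with $u_1\rho=u_0^d$ for a suffix $\rho$ of $u_0$. So
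$\ell(u_0^du',\gamma y)-|\gamma|=\ell_k(\rho u',y)$, and $\kappa(u_0^d,\gamma)$ depends only
on $(k,\rho)$. It is finite, because $z(u_0^d,\gamma)=z$. As there are finitely many pairs
$(k,\rho)$, these defects have a common bound $b$, which we take to be at least $2\lambda$.

Now fix a multiple $j$ of $e$. Put $\alpha=u^j$, $\gamma_i=\beta_i^j$, and
$d_i=\lceil T(\gamma_i)/|u_0|\rceil$. We have shown that the four pairs
\[
(\alpha,\gamma_1),\quad(\alpha,\gamma_2),\quad(u_0^{d_1},\gamma_1),\quad(u_0^{d_2},\gamma_2)
\]
have defect at most $b$, where $b$ does not depend on $j$. It suffices to prove that
$g=d_1-d_2$ is at most $4b$. Assume $g>0$. For $l\ge1$ consider the products
\begin{align*}
(\alpha_1,\eta)&=\prod_{i=0}^{l-1}(\alpha,\gamma_2)\,(u_0,v_0)^{ig}\,(u_0^{d_1},\gamma_1),\\
(\alpha_2,\eta)&=\prod_{i=0}^{l-1}(u_0^{d_2},\gamma_2)\,(u_0,v_0)^{ig}\,(\alpha,\gamma_1),
\end{align*}
taken in increasing order of $i$. They have the same second component, and each has defect
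at most $2bl$. Since $ig+d_1=d_2+(i+1)g$, their first components satisfy
$u_0^{d_2}\alpha_1=\alpha_2u_0^{d_2+lg}$. Therefore
\begin{align*}
\ell(\alpha_1,\eta v_0^\omega)&\le|\eta|+2bl,\\
\ell(u_0^{d_2}\alpha_1,\eta v_0^\omega)&\ge|\eta|+(d_2+lg)|v_0|-2bl.
\end{align*}
The second value exceeds the first by at least $l(g-4b)$. But $zu_0^{d_2}=z$, so this
excess is bounded independently of $l$. Hence $g\le4b$, which proves the claim.

\smallskip
The words $\beta_1$ and $\beta_2$ share the prefix $v$, which may be arbitrarily long. The
second claim allows us to cancel it.

\smallskip\noindent
{\bf Claim 2.} Let $j\ge0$ and $c_i=c_0\beta_i^j$ for $i\in[2]$. If $T_{c_1}(\gamma)$ and
$T_{c_2}(\gamma)$ are finite, then they differ by at most $m^3$.

\smallskip\noindent
Proof. We use induction on $|\gamma|$. For $|\gamma|<m^2$ the claim follows
from~(\ref{eq:time}). Otherwise $\gamma=\xi\pi\xi'$ with $\pi\ne\eps$ and
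$c_i\xi\pi=c_i\xi$ for both $i$. Let $t_i=T_{c_i\xi}(\pi)$. Then $t_i\ge1$, because every
cycle contains a $U$-transition, and
\[
\lim_{l\to\infty}\ell(u_0^l,\beta_i^j\xi\pi^\omega)/l=|u_0|\cdot|\pi|/t_i.
\]
By~(\ref{eq:same}) the two limits are equal, so $t_1=t_2$. Thus replacing $\gamma$ by
$\xi\xi'$ does not change the difference. This proves the claim.

\smallskip
By Claim~2 with $\gamma=v$, and by~(\ref{eq:time}) applied to $w'$ and $w$, the number
$T(\beta_1^j)-T(\beta_2^j)$ increases by at least $|w'|/n-1-m|w|-m^3$ when $j$ increases by
one. By Claim~1 this amount is not positive. Using $m\le2n^5$ and $|w|\ge n^4$, we obtain
\[
|w'|\le n(m|w|+m^3+1)\le(2n^6+8n^{12}+1)|w|\le9n^{12}|w|,
\]
as required.
\qed
\end{proof}

Note that the unknown number $\lambda$ enters only into the bound of Claim~1, of which we
use just the existence. We now cover also the cycles in which the run that is behind does
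not finish reading the old lead.

\begin{lemma}\label{lm:return}
Let $(r_0,w_0,q_0),\dots,(r_l,w_l,q_l)$ be a sequence of gaps connected by steps. If
$(r_0,q_0)=(r_l,q_l)$ and $|w_0|\ge n^4$, then $|w_l|\le9n^{12}|w_0|$.
\end{lemma}
\begin{proof}
Let the $i$th step consist of $r_{i-1}\run{a_i/v'_i}r_i$ and $q_{i-1}\run{a_i/v_i}q_i$. Then
$w_0v_1\cdots v_l=v'_1\cdots v'_lw_l$. If $|v'_1\cdots v'_l|\ge|w_0|$, then
$v'_1\cdots v'_l=w_0v$ and $v_1\cdots v_l=vw_l$ for some $v$, and Lemma~\ref{lm:cycle} applies.

Otherwise the triple $(r_{i-1},q_{i-1},|v'_1\cdots v'_{i-1}|)$ takes at most $n^2|w_0|$
values. Suppose that it is the same for two indices $i<j$ with $v_i\ne\eps$. Then the steps
$i,\dots,j-1$ form a cycle at $r_{i-1}$ without $V$-letters and a cycle at $q_{i-1}$ with at
least one $V$-letter, on the same input. Repeating them yields arbitrarily long gaps,
which is impossible. So at most $n^2|w_0|$ of the words $v_i$ are nonempty, and
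$|w_l|\le(1+n^3)|w_0|$.
\qed
\end{proof}

\subsection{A Bound on the Lag}

\begin{theorem}\label{th:lag}
The lag of a two-tape automaton with $n$ states is infinite or at most $n^{18n^2}$. It is
decidable which of the two holds.
\end{theorem}
\begin{proof}
Let the lag be finite, and suppose, by symmetry, that
$\ell_{k_1}(u,y)-\ell_{k_2}(u,y)\ge n^4$. Along the prefixes of $u$ this difference starts
below $n$, and it changes by less than $n$ per letter. Consider the prefixes after the
last one at which it is below $n^4$. They give a sequence of gaps
$(r_0,w_0,q_0),\dots,(r_l,w_l,q_l)$, connected by steps, such that $|w_0|\le n^4+n\le n^5$,
all $|w_i|\ge n^4$, and $|w_l|$ is the given difference.

Starting at index $0$, jump to the last index with the same pair of states, take one more
step unless this index is $l$, and repeat. No pair of states is used in two rounds, so there
are at most $n^2$ rounds. By Lemma~\ref{lm:return}, a round multiplies the length of the gap
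by at most $9n^{12}+1\le n^{16}$. Hence $|w_l|\le n^{5+16n^2}\le n^{18n^2}$.

For decidability, record with each gap which run is ahead. From these data one can compute
the finitely many gaps after one more input letter. Generate gaps in this way, starting with
those for the empty input, until no new one appears or one exceeds the bound.
\qed
\end{proof}

\section{Difference Bounds}\label{sec:diff}

Let $M$ be a complete dtla and let $F\subseteq P$. For $s\in\T_\Sigma(P)$ and $u\in B(s)$, the
\emph{cut} $s|u$ keeps the path to $u$ and replaces everything else by look-ahead states.
Formally, $s|\eps=\delta(s)$ and
\[
a(s_1,\dots,s_k)\,|\,(a,j)u=
a(\delta(s_1),\dots,\delta(s_{j-1}),\,s_j|u,\,\delta(s_{j+1}),\dots,\delta(s_k)).
\]

\begin{lemma}\label{lm:cut}
Let $s\in\T_\Sigma(P)$ and $y\in\Delta_\B^\omega$. Then
\begin{enumerate}
\item[(1)] $\dep(M(s|u),y)\le\dep(M(s),y)$ for every $u\in B(s)$, and
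\item[(2)] $\dep(M(s),y)\le\dep(M(s|u),y)+\maxrhs(M)$ for some $u\in B(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $M(s)$ results from $M(s|u)$ by replacing leaves. For (2), consider the last
node of $M(s)$ on $y$. If the axiom produces it, take $u=\eps$. Otherwise it is produced when
some call is rewritten at a node $u$ of $s$. That call is a leaf of $M(s|u)$ on $y$, at most
$\maxrhs(M)$ levels higher.
\qed
\end{proof}

A \emph{twin} is a triple $(c_1,c_2,u)$ with $c_i=s_i|u$, where $s_1,s_2\in\T_\Sigma(P)$ and
$u\in B(s_1)\cap B(s_2)$. So $c_1$ and $c_2$ differ in their leaves only. We consider two
families of twins: those in which $c_1$ and $c_2$ differ in at most one leaf, and those with
$\delta(c_1),\delta(c_2)\in F$. Let $\Lambda_1$ and $\Lambda_F$, respectively, be the least upper
bound of $\dist(M(c_1),M(c_2))$ over these families. The second family will be used in
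Section~\ref{sec:removal}.

\begin{lemma}\label{lm:twins}
One can compute a number $h(M)\le2^{\poly(|M|)}$ such that each of $\Lambda_1$ and $\Lambda_F$ is
infinite or at most $h(M)$. It is decidable whether they are finite.
\end{lemma}
\begin{proof}
We code a twin $(c_1,c_2,u)$ as a word. Its first letter is $(\delta(c_1),\delta(c_2))$. For
every letter $(a,j)$ of $u$ there follows a letter $(a,j,\bar p_1,\bar p_2)$, where $\bar p_i$
lists the look-ahead states at the children of the corresponding node of $c_i$. Let $U$ be the
alphabet of all these letters. We say that the first letter \emph{announces} itself, and that
$(a,j,\bar p_1,\bar p_2)$ announces the pair of $j$th components of $\bar p_1$ and $\bar p_2$. A
word of this shape is a code if and only if, for each letter $(a,j,\bar p_1,\bar p_2)$, the
preceding letter announces $(\delta(a,\bar p_1),\delta(a,\bar p_2))$.

Fix one of the two families. Its codes, together with $\eps$, form a prefix-closed language.
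This language is accepted by a partial deterministic automaton $\mathcal A$ with at most
$2|P|^2+1$ states, all accepting. The automaton stores the announced pair and, for the first
family, whether a differing leaf beside the path has been seen.

We build a two-tape automaton with $V=\Delta_\B$. It has the $U$-states $k_1$ and $k_2$, and a
\emph{sink}, which is a $U$-state that loops on every letter. Its other states are the tuples
$(i,\omega,j,\zeta)$ where $i\in[2]$, $\omega$ is a state of $\mathcal A$, $j$ is between $0$ and the
maximal rank in $\Sigma$, and $\zeta$ is a subtree of an axiom or right-hand side, other than a
variable. Such a tuple is a $V$-state if the root of $\zeta$ is in $\Delta$, and a $U$-state if
$\zeta$ is a call. In the following list of transitions, $\omega'$ is the next state of
$\mathcal A$, which is required to exist.
\begin{itemize}
\item From $k_i$, the letter $(p_1,p_2)$ leads to $(i,\omega',0,A(p_i))$.
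\item From $(i,\omega,j,d(\zeta_1,\dots,\zeta_k))$ with $d\in\Delta$, the letter $(d,l)$ leads to
$(i,\omega,j,\zeta_l)$.
\item From $(i,\omega,j,q(x_j))$, the letter $(a,j',\bar p_1,\bar p_2)$ leads to
$(i,\omega',j',\rhs(q,a,\bar p_i))$.
\end{itemize}
All other transitions lead to the sink, in particular those from $(i,\omega,j,q(x_l))$ with
$l\ne j$. There is no cycle of $V$-transitions, and for both families the number of states is
at most a number $n$ that is polynomial in $|M|$.

Let $\pi$ be the code of a twin $(c_1,c_2,u)$ of the family. On $\pi$ and $y$, the run from $k_i$
walks down $M(c_i)$ along $y$. It stops reading $y$ when it reaches a leaf $\angl{q,p}$, or when it
has read a letter that does not continue the branch. So
$\ell_{k_i}(\pi,y)-\dep(M(c_i),y)\in\{0,1\}$. On an arbitrary word over $U$, the value of
$\ell_{k_i}$ is the same as on the longest prefix accepted by $\mathcal A$, and on $\eps$ it is $0$.
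Hence the lag and the number $\Lambda_1$ or $\Lambda_F$ are both infinite or differ by at most $1$.
By Theorem~\ref{th:lag}, the lemma holds with $h(M)=n^{18n^2}+1$.
\qed
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{th:diffbound}
For every total dtla $M$ one can compute a difference bound that is at most $2^{\poly(|M|)}$.
Moreover, it is decidable whether $\diff(M)$ is finite.
\end{theorem}
\begin{proof}
We may assume that $M$ is complete. Let $(c_1,c_2,u)$ be a twin of the first family. Make the
leaf where $c_1$ and $c_2$ differ (any leaf if $c_1=c_2$) into a hole, and fill the other leaves.
This gives a context $C$ and $p_1,p_2\in P$ such that $C[p_i]$ results from $c_i$ by filling.
By~(\ref{eq:fill}), $\Lambda_1\le\lubdiff(M)+2\chi$.

Conversely, let $s=C[p]$ and $s'=C[p']$. These trees have the same branches, and for each branch
$u$ the cuts $s|u$ and $s'|u$ differ in at most one leaf. Given $y$, choose $u$ for $s$ by
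Lemma~\ref{lm:cut}(2). Then, using Lemma~\ref{lm:cut}(1) for $s'$,
\begin{align*}
\dep(M(s),y)&\le\dep(M(s'|u),y)+\Lambda_1+\maxrhs(M)\\
&\le\dep(M(s'),y)+\Lambda_1+\maxrhs(M).
\end{align*}
By symmetry, $\lubdiff(M)\le\Lambda_1+\maxrhs(M)$. Thus $\diff(M)$ is finite if and only if
$\Lambda_1$ is finite, and by Lemma~\ref{lm:twins}, $h(M)+\maxrhs(M)$ is a difference bound.
\qed
\end{proof}

Together with the algorithm of~\cite{EMS16}, this settles look-ahead removal for all total
dtlas. The next section treats the general case, without using that algorithm.

\section{Look-Ahead Removal}\label{sec:removal}

Let a dtla $M_0$ and a regular tree language $D$ be given. By Proposition~\ref{pr:known}(1), we
can take the product of the look-ahead automaton with automata for $D$ and $\dom(M_0)$. After
adding the missing rules, we obtain a complete dtla $M$ and sets $F,G\subseteq P$ such that
\[
L_F=D\cap\dom(M_0),\qquad L_G=D\setminus\dom(M_0),
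\]
and $M$ agrees with $M_0$ on $L_F$. We call a dtop $N$ \emph{correct} if $N(s)=M(s)$ for all
$s\in L_F$, and $N(s)$ is undefined for all $s\in L_G$. This says exactly that $N$ is equivalent to
$M_0$ on $D$.

\medskip\noindent
{\bf Convention.} In this section $M$, $F$, and $G$ are fixed, and $h(M)$ is the number of
Lemma~\ref{lm:twins}. We assume $F\ne\emptyset$, since otherwise a dtop with empty domain is correct.

\subsection{Prime Functions}\label{sec:prime}

Let $S\subseteq P$, and let $a\in\Sigma$ have rank $k$. We say that $a$ is \emph{enabled} at $S$ if
$\delta(a,p_1,\dots,p_k)\in S$ for some $p_1,\dots,p_k$. For $i\in[k]$, let $S(a,i)$ be the set of
$i$th components of all such tuples. Put $F_\eps=F$ and $F_{u(a,i)}=F_u(a,i)$. By induction on
$u\in\Sigma_\B^*$,
\[
L_{F_u}=\{s/u\mid s\in L_F,\ u\in B(s)\}.
\]
The branch $u$ is \emph{live} if $F_u\ne\emptyset$.

The states in which a dtop $N$ arrives at an input node depend only on the branch to that node.
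We record them, with their output branches, in finite sets:
\begin{align*}
\calls(\eps)&=\{(v,q)\mid A_N/v=q(x_0)\},\\
\calls(u(a,i))&=\{(vv',q')\mid(v,q)\in\calls(u),\ \rhs_N(q,a)/v'=q'(x_i)\}.
\end{align*}
If $N(s)$ is defined, $u\in B(s)$, and $(v,q)\in\calls(u)$, then $v\in B(N(s))$ and
$N(s)/v=q_N(s/u)$. In particular, if $N$ is correct, then $q_N$ is defined on all of $L_{F_u}$.

\begin{lemma}\label{lm:necessary}
If a correct dtop exists, then $\Lambda_F\le h(M)$.
\end{lemma}
\begin{proof}
Let $N$ be correct, and let $(c_1,c_2,u)$ be a twin with $\delta(c_1),\delta(c_2)\in F$. Filling all
leaves gives trees $s_1,s_2\in L_F$. At the proper ancestors of $u$, the dtop $N$ applies the same
rules to both trees, and the remaining input subtrees have height less than $|P|$. So $N(s_1)$ and
$N(s_2)$ result from one pattern by inserting trees of height at most $|P|\cdot\maxrhs(N)$. Since
$N(s_i)=M(s_i)$, it follows from~(\ref{eq:fill}) that $\Lambda_F\le|P|\cdot\maxrhs(N)+2\chi$. Now
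apply Lemma~\ref{lm:twins}.
\qed
\end{proof}

Let $S\ne\emptyset$. A function $g:L_S\to\T_\Delta$ is \emph{prime} if no symbol of positive rank is
the root label of all its values. Note that a constant function whose value is a single leaf is
prime. For any $g:L_S\to\T_\Delta$, the branches common to all values of $g$ are the branches of a
pattern $t$ all of whose leaves are $\bot$. Then $g(s)=t[g_1(s),\dots,g_r(s)]$ for prime functions
$g_1,\dots,g_r$, where $r\ge1$. We call this the \emph{factorization} of $g$, and the $g_j$ its
\emph{prime factors}.

For a correct dtop $N$ and a live branch $u$, let $\mu_u$ be the multiset that collects, for all
$(v,q)\in\calls(u)$, the prime factors of the restriction of $q_N$ to $L_{F_u}$. We show that these
functions come from a finite set that does not depend on $N$.

A \emph{description} of a function $g$ at $p\in P$ is a pair $(t,w)$ with
$t\in\T_\Delta(Q\times\{p\})$, $\hgt(t)\le h(M)+\chi$, $w\in\Delta_\B^*$, and $|w|\le\chi$, such that
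\[
g(s)=\bigl(t[\angl{q,p}\leftarrow q_M(s)]\bigr)/w\qquad\text{for all }s\in L_p.
\]
Let $\G$ be the set of all functions $g:L_S\to\T_\Delta$, for nonempty $S\subseteq P$, that have a
description at every $p\in S$. This set is finite. By Proposition~\ref{pr:known}, each choice of
pairs $(t,w)$ for the $p\in S$ defines a dtla translation, and we can test whether its domain is
$L_S$ and whether two such translations are equal. So $\G$ can be computed.

A context is \emph{small} if all subtrees that hang off the path to its hole are among the
trees $s_p$.

\begin{lemma}\label{lm:prime}
Let $N$ be correct, let $u$ be live, and let $g$ occur in $\mu_u$. For every $p\in F_u$, $g$ has a
description $(t,w)$ at $p$ such that $t$ is a subtree of $M(C[p])$ for a small context $C$. In
particular, $g\in\G$.
\end{lemma}
\begin{proof}
By the definition of $\mu_u$ there is a branch $v$ such that $v\in B(M(s))$ and $M(s)/v=g(s/u)$
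for all $s\in L_F$ with $u\in B(s)$. Choose such a tree $s_1$ with $\delta(s_1/u)=p$. Let $C$ be the
small context obtained from $s_1|u$ by putting the hole at $u$ and filling the other leaves. For
every $s\in L_p$ we have $C[s]\in L_F$, and so $g(s)=M(C[s])/v$.

Write $v=v_1w$, where $v_1$ is the longest prefix of $v$ in $B(M(C[p]))$, and let $t=M(C[p])/v_1$.
Then $(t,w)$ satisfies the equation required of a description, and it remains to check the bounds.
If $w\ne\eps$, then $t$ is a leaf $\angl{q,p}$ and $w\in B(q_M(s_p))$, so $|w|\le\chi$.

Now let $w=\eps$ and $\hgt(t)>0$. Since $g$ is prime, there is $s_2\in L_F$ with $u\in B(s_2)$ such
that $M(s_2)/v$ and $t$ have different root labels. Let $y$ start with $v$ followed by a longest
branch of $t$. By Lemma~\ref{lm:cut}(1) and~(\ref{eq:fill}),
\[
\dep(M(s_2|u),y)\le|v|\qquad\text{and}\qquad\dep(M(s_1|u),y)\ge|v|+\hgt(t)-\chi.
\]
Hence $\hgt(t)\le\Lambda_F+\chi\le h(M)+\chi$, by Lemma~\ref{lm:necessary}.
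\qed
\end{proof}

We now consider candidate rules for the functions in $\G$. Let $g\in\G$ have domain $L_S$, and let
$a$ be enabled at $S$, of rank $k$. A \emph{move} for $(g,a)$ is a tree $\zeta\in\T_\Delta(\G(X_k))$ such
that $g'$ has domain $L_{S(a,i)}$ for each call $g'(x_i)$ in $\zeta$, and
\[
g(a(s_1,\dots,s_k))=\zeta[g'(x_i)\leftarrow g'(s_i)]\qquad\text{whenever }a(s_1,\dots,s_k)\in L_S.
\]
Similarly, a \emph{start} is a tree $\zeta\in\T_\Delta(\G(\{x_0\}))$ whose functions have domain $L_F$,
such that $M(s)=\zeta[g'(x_0)\leftarrow g'(s)]$ for all $s\in L_F$. The height of a move or start is
bounded in terms of its value on one fixed input. So there are finitely many of them, and they
can be computed by Proposition~\ref{pr:known}.

\begin{lemma}\label{lm:moves}
Let $N$ be correct.
\begin{enumerate}
\item[(1)] There is a start whose calls form the multiset $\mu_\eps$.
\item[(2)] Let $u$ be live and let $a$ be enabled at $F_u$, of rank $k$. One can choose a move for
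$(g,a)$ for each occurrence of a function $g$ in $\mu_u$ such that, for every $i\in[k]$, the calls on
$x_i$ in all chosen moves form the multiset $\mu_{u(a,i)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), replace each call $q(x_0)$ in $A_N$ by the factorization of $q_N$ on $L_F$. The prime
factors are in $\G$ by Lemma~\ref{lm:prime}.

For (2), let $(v,q)\in\calls(u)$. Since $q_N$ is defined on $L_{F_u}$, the tree $\rhs_N(q,a)$ exists.
Replace each of its calls $q'(x_i)$ by the factorization of $q'_N$ on $L_{F_{u(a,i)}}$, and let $\zeta$
be the result. Let $t[g_1,\dots,g_r]$ be the factorization of $q_N$ on $L_{F_u}$. On every input
$a(s_1,\dots,s_k)\in L_{F_u}$, the value of $\zeta$ has the prefix $t$. If $t$ were not a prefix of
$\zeta$, then $\zeta$ would have a call $g'(x_i)$ at an inner node of $t$. Since $s_i$ ranges over the
whole domain of $g'$, the label of that node would be the root label of all values of $g'$. This is
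impossible, because $g'$ is prime. So $\zeta=t[\zeta_1,\dots,\zeta_r]$, and $\zeta_j$ is a move for
$(g_j,a)$. Taken over all $(v,q)\in\calls(u)$, these moves have the required calls.
\qed
\end{proof}

There is a largest subset of $\G$ in which every function has, for every enabled symbol, a move that
calls only functions of the subset. It is computed by repeatedly deleting functions that violate
this condition. Its elements are called \emph{viable}, and so are the moves and starts that call
only viable functions. By Lemma~\ref{lm:moves}(2), all functions in the multisets $\mu_u$ of a correct
dtop are viable.

\subsection{Safe Sets}\label{sec:safe}

A viable start yields a dtop that agrees with $M$ on $L_F$. But the dtop must also reject the trees
in $L_G$, and it can detect a fault only at a node that it visits. Several calls of the same function
may visit different nodes. For instance, two calls that both produce a constant leaf may check two
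different paths. We therefore count calls, and we keep track of the inputs that they must reject.

A \emph{position} is a triple $(S,H,\mu)$, where $S,H\subseteq P$, $S\ne\emptyset$, and $\mu$ is a finite
multiset of viable functions with domain $L_S$. Intuitively, the calls in $\mu$ must together reject
$L_H$. The position is \emph{lost} if $\mu$ is empty and $H$ is not. It is \emph{initial} if $S=F$, $H=G$,
and $\mu$ is the multiset of calls of a viable start.

Let $a$ be enabled at $S$, of rank $k$. An \emph{$a$-answer} at $(S,H,\mu)$ consists of a viable move for
$(g,a)$ for each occurrence of a function $g$ in $\mu$, and of sets $H_1,\dots,H_k\subseteq P$ such that
\begin{equation}\label{eq:reject}
\delta(a,p_1,\dots,p_k)\in H\quad\text{implies}\quad p_i\in H_i\text{ for some }i\in[k].
\end{equation}
For $k=0$ this means $\delta(a)\notin H$. The \emph{successors} of the answer are the positions
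$(S(a,i),H_i,\mu_i)$ for $i\in[k]$, where $\mu_i$ collects the calls on $x_i$ in the chosen moves. A set
$W$ of positions is \emph{safe} if no position of $W$ is lost, and every position of $W$ has, for every
enabled $a$, an $a$-answer with all successors in $W$.

\begin{lemma}\label{lm:safe}
A correct dtop exists if and only if some safe set contains an initial position.
\end{lemma}
\begin{proof}
($\Rightarrow$) Let $N$ be correct. Put $G_\eps=G$. For live $u\ne\eps$, let $G_u$ be the set of all $p$
with the following property: for every $s\in L_p$ there is $(v,q)\in\calls(u)$ such that $q_N(s)$ is
undefined. The elements of $G_\eps$ have this property too. We claim that
$\{(F_u,G_u,\mu_u)\mid u\text{ live}\}$ is safe. It contains an initial position by
Lemma~\ref{lm:moves}(1).

If $\mu_u$ is empty, then so are $\calls(u)$ and $G_u$. So no position is lost. For $a$ enabled at $F_u$,
take the moves of Lemma~\ref{lm:moves}(2) and $H_i=G_{u(a,i)}$. To verify~(\ref{eq:reject}), let
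$p_i\notin H_i$ for all $i$. Choose $s_i\in L_{p_i}$ on which all states of $\calls(u(a,i))$ are defined.
All states of $\calls(u)$ have a rule for $a$, so they are defined on $a(s_1,\dots,s_k)$. Hence
$\delta(a,p_1,\dots,p_k)\notin G_u$.

($\Leftarrow$) Let $W$ be a safe set with an initial position. Compare positions that have the same
$S$ and $H$ by inclusion of their multisets. By Dickson's lemma~\cite{Dic13}, every subset of $\Nat^d$
has finitely many minimal elements. So the set $W_{\min}$ of minimal positions of $W$ is finite.

The dtop $N$ has two kinds of states. Each viable function $g$ is a state, with a viable move as
right-hand side for each enabled symbol. Each pair $(\pi,o)$ is a state, where $\pi\in W_{\min}$ and $o$ is
an occurrence of a function in the multiset of $\pi$. For such $\pi$ and an enabled $a$, fix an $a$-answer
with successors $\pi_1,\dots,\pi_k\in W$, and choose $\pi'_i\in W_{\min}$ below $\pi_i$. For every occurrence
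$o'$ in $\pi'_i$, select a separate call of its function on $x_i$ in the moves of the answer, and rename it
to $(\pi'_i,o')(x_i)$. The other calls are left unchanged. The move chosen for $o$, thus renamed, is the
right-hand side for $(\pi,o)$ and $a$. No state has rules for symbols that are not enabled. The axiom is
obtained in the same way from the start of the initial position and a position $\pi_0\in W_{\min}$ below it.

By induction on the input, every state computes its function on the domain of that function. So $N$
agrees with $M$ on $L_F$. We show by induction on $s$ that if $\pi=(S,H,\mu)\in W_{\min}$ and $s\in L_H$,
then some state $(\pi,o)$ is undefined on $s$. Since $\pi$ is not lost, $\mu$ is nonempty. Let
$s=a(s_1,\dots,s_k)$. If $a$ is not enabled at $S$, then every $(\pi,o)$ is undefined on $s$. Otherwise
$\delta(s_i)\in H_i$ for some $i$, by~(\ref{eq:reject}). By induction some $(\pi'_i,o')$ is undefined on
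$s_i$, and it is called on $x_i$ in the $a$-rule of some $(\pi,o)$. This completes the induction. As the
axiom calls all states $(\pi_0,o)$, the dtop $N$ is undefined on $L_G$.
\qed
\end{proof}

\subsection{The Second Main Result}

\begin{theorem}\label{th:main}
For a given dtla and a given regular tree language $D$, it is decidable whether some dtop is
equivalent to the dtla on $D$. If so, such a dtop can be constructed. In particular, it is decidable
whether a given dtla is equivalent to a dtop.
\end{theorem}
\begin{proof}
Let $W_0$ be the set of positions that are not lost. Let $W_{j+1}$ consist of the positions of $W_0$
that have, for every enabled $a$, an $a$-answer with all successors in $W_j$. These sets decrease, and
each of them contains every safe set. A position has finitely many answers, and they can be
computed. So membership in $W_j$ is decidable. For the same reason $\bigcap_jW_j$ is safe: at each of
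its positions, and for each enabled $a$, one answer works for infinitely many $j$ and hence for all $j$.

There are finitely many initial positions. So, by Lemma~\ref{lm:safe}, no correct dtop exists if and
only if some $W_j$ contains no initial position. We search for such a $j$. In parallel we enumerate all
dtops and test them for correctness, by Proposition~\ref{pr:known}. Exactly one of the two searches
succeeds.
\qed
\end{proof}

The parameter $D$ allows us to prescribe a look-ahead automaton.

\begin{corollary}\label{co:min}
For a dtla $M$ and a look-ahead automaton $(P',\delta')$, it is decidable whether $M$ is equivalent to a
dtla with look-ahead automaton $(P',\delta')$. For every dtla one can construct an equivalent dtla with
the least possible number of look-ahead states.
\end{corollary}
\begin{proof}
Let $\Sigma'$ consist of the symbols $(a,\bar p)$ of rank $k$, where $a\in\Sigma$ has rank $k$ and
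$\bar p\in(P')^k$. Let $D\subseteq\T_{\Sigma'}$ be the regular language of trees in which every $\bar p$ lists
the states that $\delta'$ reaches at the children. Let $M'$ work on $\T_{\Sigma'}$ like $M$, ignoring the
annotations. A dtop that is equivalent to $M'$ on $D$ can be read as a dtla with look-ahead
$(P',\delta')$ that is equivalent to $M$. Conversely, given such a dtla, add a new state $q_0$ with
\[
\rhs(q_0,a,\bar p)=A(\delta'(a,\bar p))[q(x_0)\leftarrow\rhs(q,a,\bar p)]
\]
whenever this is defined, and replace all axioms by $q_0(x_0)$. The result can be read as a dtop that is
equivalent to $M'$ on $D$. So Theorem~\ref{th:main} gives the first statement, with a construction. For
the second, try the finitely many automata over $\Sigma$ with at most $|P|$ states.
\qed
\end{proof}

The determinization problem raised in the conclusion of~\cite{EMS16} is solved as well, by the
reduction given there.

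\begin{corollary}
It is decidable whether a given nondeterministic top-down tree transducer is equivalent to a dtop.
\end{corollary}
\begin{proof}
It is decidable whether the transducer realizes a partial function~\cite{Esi81}. If it does, then an
equivalent dtla can be constructed~\cite{Eng78}, and Theorem~\ref{th:main} applies.
\qed
\end{proof}

\section{Time and Size Bounds for Total Transducers}\label{sec:size}

For total dtlas it is more efficient to supply the bound of Theorem~\ref{th:diffbound} to the algorithm
of Engelfriet, Maneth, and Seidl. We collect what we need from~\cite[Sections~5, 6, and~10]{EMS16}.

\begin{proposition}[\cite{EMS16}]\label{pr:ems}
Let $M$ be a total dtla with $|P|\ge2$ and with difference bound $h$.
\begin{enumerate}
\item[(1)] If $M$ is equivalent to a dtop, then it is equivalent to a unique \emph{canonical} dtop. In
that dtop all states are reachable, distinct states compute distinct functions, and the outputs of
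each state have at least two root labels.
\item[(2)] In exponential time one can construct a normal form $M'$ of $M$, with the same look-ahead
automaton, and a number $h_0\le2^{\poly(|M|)}$ such that $h'=h+h_0$ is a difference bound for $M'$.
\item[(3)] There is an algorithm that, given $M'$ and $h'$, constructs the canonical dtop, or answers
`no' if $M$ is not equivalent to a dtop. Starting from the axiom, it computes one rule for each state
found so far and each input symbol. Its states are $|P|$-tuples of trees, and it answers `no' as soon as
one of these trees is higher than $h'$. If the canonical dtop exists, then only states of that dtop
are generated.
\end{enumerate}
\end{proposition}

In (3), a rule is computed by substituting right-hand sides of $M'$ into the tuple, once for each
transition of $\delta$, and comparing the resulting trees. This takes time polynomial in $|M'|$ and the
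size of the tuple. Counting all tuples of exponential height would give a triple exponential bound on
the number of states. The next lemma saves one exponential.

\begin{lemma}\label{lm:count}
Let $M$ be a complete dtla and $h\in\Nat$. The number of trees of height at most $h$ that are subtrees of
some $M(C[p])$, with $C$ small, is at most $2^{\poly(|M|)\cdot(h+2)^{|Q|}}$.
\end{lemma}
\begin{proof}
We regard the states as variables, and write $q$ for $q(x_0)$ and for $\angl{q,p}$. For $a\in\Sigma$ of rank
$k$, $j\in[k]$, and $\bar p=(p_1,\dots,p_k)$, consider the substitution that sends $q$ to $\rhs(q,a,\bar p)$,
with every $q'(x_j)$ replaced by $q'$ and every $q'(x_l)$, $l\ne j$, replaced by $q'_M(s_{p_l})$. There are
polynomially many such substitutions, each of at most exponential size. For small $C$, the tree $M(C[p])$
results from an axiom by applying a sequence $\theta_1,\dots,\theta_r$ of them. So each of its subtrees has
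the form $t=t_i\theta_{i+1}\cdots\theta_r$, where $t_i$ is a subtree of an axiom (if $i=0$) or of some
$q\theta_i$. There are $2^{\poly(|M|)}$ possibilities for $t_i$.

Let $\hgt(t)\le h$, and put $t_j=t_{j-1}\theta_j$ for $i<j\le r$. All $t_j$ have height at most $h$. Associate
with $t_j$ a multiset that has one entry for each variable occurring in $t_j$, namely $h$ minus the maximal
depth of that variable. There are at most $(h+2)^{|Q|}$ such multisets. Call $j$ \emph{productive} if
$\theta_j$ sends some variable of $t_{j-1}$ to a tree that is not a variable.

Charge each variable of $t_j$ to a variable $q$ of $t_{j-1}$ in whose image it attains its maximal depth. If
$q\theta_j$ is a variable, then at most one variable is charged to $q$, and it has the same entry as $q$.
Otherwise, all variables charged to $q$ have smaller entries than $q$. So in the multiset order~\cite{DM79}
the multiset never increases, and it decreases at every productive $j$. Hence fewer than $(h+2)^{|Q|}$
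indices are productive. Each stretch of unproductive indices acts on the current tree as a map from $Q$ to
$Q$. Thus $t$ is determined by $p$, $t_i$, the substitutions at the productive indices, and at most
$(h+2)^{|Q|}$ such maps. This gives the bound.
\qed
\end{proof}

The following example provides the lower bounds. Its transducer produces output at double speed
whenever it has seen more signals on the output path than on the input path.

\begin{example}\label{ex:lower}
Let $m\ge1$. The dtla $M_m$ has unary input symbols $a,b,\#$ and input leaves $e_0,e_1$. Its look-ahead
states $p_0,p_1$ tell which leaf the input has. Its output symbols are $f$, of rank $3$, and the leaves
$\bar a,\bar b,\bar\#,e$. Its states are $q_{i,j}$ for $0\le i,j\le m$, and its axioms are
\[
A(p_0)=q_{0,0}(x_0),\qquad A(p_1)=f(q_{0,0}(x_0),q_{0,1}(x_0),e).
\]
The rules ignore the look-ahead. Every state translates $e_0$ and $e_1$ into $e$. Let $j^+=\min(j+1,m)$.
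To define the rule for $q_{i,j}$ and a unary symbol $c$, let $i'=i^+$ if $c=\#$, and $i'=i$ otherwise, and
put $t_l=f(q_{i',l}(x_1),q_{i',l^+}(x_1),\bar c)$. The right-hand side is $t_j$ if $j\le i'$, and
$f(t_j,t_{j^+},\bar c)$ if $j>i'$. So $M_m$ is total and has $O(m^2)$ rules of constant size.

Fix an output path $y\in\{1,2\}^\omega$. After a word $w\in\{a,b,\#\}^*$ has been read, let $\ell_k$ be the
depth reached on $y$ by the computation from $A(p_k)$. Its state there is $q_{i,j}$, where $i$ counts the
symbols $\#$ in $w$ and $j$ counts the $2$'s among the first $\ell_k$ letters of $y$, both up to $m$.
Initially $\ell_0=0$ and $\ell_1=1$. The lead $\ell_1-\ell_0$ never decreases. An input symbol increases it,
by one, exactly if $i'<m$ and the $(i'+1)$th $2$ of $y$ is at a position in the interval $(\ell_0,\ell_1]$.
Fix a value of $i'$, and let $d$ be the lead just before this first happens. Since every input symbol
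increases $\ell_0$, it happens at most $d$ times. So each value $i'<m$ at most doubles the lead, and the
lead is at most $2^m$.

This bound is attained on $w_0=a\#a^2\#a^4\#\cdots a^{2^{m-1}}\#$. For this, put the $(i+1)$th $2$ of $y$ at
the position $\ell_1$ reached just before the block $a^{2^i}$. Hence $\lubdiff(M_m)=2^m$.

There is a dtop equivalent to $M_m$. Its states are the pairs $(M_m(wp_0)/v,M_m(wp_1)/v)$, where $v$ is a
difference node of the two trees; there are finitely many. On a unary symbol it applies the rules of $M_m$
to both components, outputs the common prefix of the results, and continues with the pairs at their
difference nodes. On $e_k$ it outputs the component for $p_k$, with every leaf $\angl{q,p_k}$ replaced by $e$.
Its axiom is obtained from $M_m(p_0)$ and $M_m(p_1)$ in the same way as its rules for unary symbols.

Now let $N$ be any dtop equivalent to $M_m$. Let $v$ be the node on the above path $y$ at the depth $\ell_1$
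reached after $w_0$, and let $w\in\{a,b\}^*$ have length $2^m$. After $w_0$ we have $i=m$, so each symbol of
$w$ adds exactly one level to the output. Thus $v$ has label $e$ in $M_m(w_0we_0)$ and label $f$ in
$M_m(w_0we_1)$. Having read $w_0w$, the dtop $N$ must therefore have a pending call, in some state $q_w$, at
$v$ or above it. The output of $q_w$ on $e_1$ is a subtree of $M_m(w_0we_1)$ of height at least $2^m$. On a
longest path of that subtree, the third children of the last $2^m$ nodes labeled $f$ spell $w$. So $q_w$
determines $w$, and $N$ has at least $2^{2^m}$ states.
\qed
\end{example}

We now obtain our third main result.

\begin{theorem}\label{th:size}
For a total dtla $M$ one can decide in time $2^{2^{\poly(|M|)}}$ whether it is equivalent to a dtop, and
construct such a dtop within that time if it exists. Conversely, there are total dtlas $M_m$ of size
polynomial in $m$, with $\lubdiff(M_m)=2^m$, that are equivalent to a dtop but not to one with fewer than
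$2^{2^m}$ states.
\end{theorem}
\begin{proof}
The second statement is Example~\ref{ex:lower}. For the first, we may assume that $M$ is complete and
$|P|\ge2$. Apply Section~\ref{sec:prime} with $F=P$ and $G=\emptyset$, so that $F_u=P$ for all $u$. Suppose
that the canonical dtop $N$ exists. By Proposition~\ref{pr:ems}(1), its states compute pairwise distinct
prime functions, each of which occurs in some $\mu_u$. Such a function is determined by one description
$(t,w)$ for each $p\in P$. There are exponentially many possibilities for $w$. By Lemma~\ref{lm:prime}, and
Lemma~\ref{lm:count} with $h=h(M)+\chi$, there are double exponentially many for $t$. This gives an explicit
bound $\nu\le2^{2^{\poly(|M|)}}$ on the number of states of $N$.

Run the algorithm of Proposition~\ref{pr:ems} with the difference bound of Theorem~\ref{th:diffbound}, and
answer `no' if it generates more than $\nu$ states. This is correct by Proposition~\ref{pr:ems}(3). Every
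state that is processed is a tuple of trees of exponential height, and hence of at most double exponential
size. So the total time is double exponential.
\qed
\end{proof}

\section{Conclusion}

We have shown that look-ahead removal is decidable for all deterministic top-down tree transducers, also
relative to a regular set of inputs, and that the number of look-ahead states can be minimized. For total
transducers, the difference bound is exponential and the size of the resulting dtop is double exponential,
and both bounds are optimal up to the polynomial in the exponent.

Two questions of complexity remain. The lower bound of Theorem~\ref{th:size} concerns the size of the dtop,
so merely deciding its existence might be easier than constructing it. For partial transducers our proof
uses Dickson's lemma, and we have not derived a time bound. An elementary one would follow from an elementary
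bound on the multisets in the minimal positions of the largest safe set.

\end{document}
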